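\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{note}[thm]{Notation}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\HP}{HP}
\newcommand{\mo}{\mathcal{O}}
\newcommand{\mr}[1]{\mathrm{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}

\begin{document}

\title[Mumford's conjecture and vanishing cycles]{The generalized Mumford conjecture via vanishing cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dan and Kaur extended Mumford's description of the cohomology ring of the moduli space of rank $2$
stable bundles with fixed odd degree determinant to irreducible curves with one node. We give a short
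proof of their theorem. A smoothing of the curve induces a smoothing of the moduli space, and we show
that its vanishing cohomology is generated by a single class as a module over the cohomology of the
central fiber. The theorem follows without Gieseker's moduli space and without Hodge theory.
The Hodge-Poincar\'e polynomial is then read off from the same exact sequence.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\mb{C}$, and cohomology has rational coefficients unless others are shown.
For a smooth projective curve $C$ of genus $g\ge 2$ and a line bundle $L$ of odd degree on it, write
$M_C(2,L)$ for the moduli space of rank $2$ stable bundles with determinant $L$.
By Newstead \cite{new}, its cohomology ring has generators $\alpha\in H^2$, $\beta\in H^4$ and
$\gamma_1,\dots,\gamma_{2g}\in H^3$, where the $\gamma_i$ correspond to a symplectic basis
$e_1,\dots,e_{2g}$ of $H^1(C,\mb{Z})$. Mumford predicted that
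\begin{equation}\label{eq:mum}
H^*(M_C(2,L))\cong\bigoplus_{k=0}^g P_k\otimes\mb{Q}[\alpha,\beta,\gamma]/I_{g-k}.
\end{equation}
Here $\gamma$ is the symplectic form in the $\gamma_i$, the space $P_k$ is the primitive part of
$\wedge^kH^3$, and the $I_k$ are ideals independent of $g$ (see \S\ref{sub:smooth}).
The completeness of Mumford's relations is due to Kirwan \cite{kir}. Generators of $I_k$ were found
by Zagier \cite{zag} and others, and King and Newstead \cite{KN} prove \eqref{eq:mum} in the form we use.

Now let $X_0$ be an irreducible projective curve of arithmetic genus $g\ge2$ whose only singularity is
a node $x_0$, and let $\mc{L}_0$ be a line bundle of odd degree $d$ on $X_0$. Following Sun \cite{sun},
let $U_{X_0}(2,\mc{L}_0)$ be the moduli space of stable torsion-free sheaves $E$ of rank $2$ and degree $d$
admitting a morphism $\wedge^2E\to\mc{L}_0$ which is bijective away from $x_0$.
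Take any flat projective family $\pi:\mc{X}\to\Delta$ over the disc with regular total space,
central fiber $X_0$ and all other fibers smooth. Take any line bundle $\mc{L}$ on $\mc{X}$ extending
$\mc{L}_0$, and fix $s\ne0$. The classes above, formed for $C=\mc{X}_s$, are acted on by the monodromy
of $\pi$. We choose the symplectic basis so that $e_g$ is dual to the vanishing cycle, and write
$P_k^{\mr{mon}}$ for the invariant part of $P_k$. The purpose of this article is a simple proof of the
following result of Dan and Kaur \cite[Theorem 1.1]{DK}. Its first two items are what they call the
generalized Mumford conjecture.

\begin{thm}[see \S\ref{sec:mum}]\label{th:main}
Specialization identifies $H^*(U_{X_0}(2,\mc{L}_0))$ with the monodromy invariant subring of
$H^*(M_{\mc{X}_s}(2,\mc{L}_s))$. Moreover:
\begin{enumerate}
\item cup-product gives an isomorphism
\[H^*(U_{X_0}(2,\mc{L}_0))\cong\bigoplus_{k=0}^g P_k^{\mr{mon}}\otimes\mb{Q}[\alpha,\beta,\gamma]/I_{g-k};\]
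\item up to isomorphism, $P_k^{\mr{mon}}$ does not depend on the family $\pi$;
\item the classes $\alpha,\beta,\gamma_1,\dots,\gamma_{2g-1},\gamma_g\gamma_{2g}$ generate the ring
$H^*(U_{X_0}(2,\mc{L}_0))$.
\end{enumerate}
\end{thm}

We also recover \cite[Theorem 1.2]{DK}. For a projective variety $Y$, put
\[\HP(Y):=\sum_{i,p,q}h^{p,q}\big(\mr{Gr}^W_{p+q}H^i(Y)\big)\,x^py^q.\]

\begin{thm}[see \S\ref{sec:hp}]\label{th:hp}
The polynomial $\HP(U_{X_0}(2,\mc{L}_0))$ equals
\[\frac{(1+xy^2)^{g-1}(1+x^2y)^{g-1}(1+xy+x^3y^3)-x^gy^g(1+x)^{g-1}(1+y)^{g-1}(2+xy)}{(1-xy)(1-x^2y^2)}.\]
\end{thm}

The proof in \cite{DK} passes to Gieseker's degeneration \cite{gie,tha}, in order to apply Steenbrink's
spectral sequence. It uses the geometry of the two components of the central fiber, a birational
comparison with an $\overline{\mr{SL}}_2$-bundle, the kernel of a Gysin morphism and a limit version of
the Mumford-Newstead isomorphism. The result is then transferred back to $U_{X_0}(2,\mc{L}_0)$.
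The shorter argument of \cite{BDK} concerns generators for Gieseker's space, and it relies on the same
Gysin computation.

Our strategy is to keep the original family. Its central fiber is $U=U_{X_0}(2,\mc{L}_0)$ and its nearby
fiber is $M=M_{\mc{X}_s}(2,\mc{L}_s)$. Its critical locus is a moduli space $N$ of bundles on the
normalization of $X_0$, and transversally to $N$ the family is the determinant of a $2\times2$ matrix.
The Milnor fiber is therefore a homotopy $3$-sphere, which gives an exact sequence of $H^*(U)$-modules
\[\cdots\to H^i(U)\xrightarrow{\mr{sp}}H^i(M)\xrightarrow{\delta}H^{i-3}(N)\to H^{i+1}(U)\to\cdots.\]
The main observation is that Newstead's generators for $N$ extend to $U$, so that $H^*(N)$ is
generated by $1$ as an $H^*(U)$-module. The class $\gamma_{2g}$ is not monodromy invariant, so
$\delta(\gamma_{2g})$ is a non-zero multiple of $1$. Hence $\delta$ is surjective and $\mr{sp}$ is
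injective, in all degrees at once. The intermediate results of \cite{DK} on Gieseker's space are
neither needed nor reproved.

The geometry behind this sequence is known. For the locus $N$ see \cite{bho,sun,tha}. The local equation
belongs to the deformation theory of torsion-free and symplectic sheaves due to Seshadri \cite{ses}
and Faltings \cite{fal}; we include a direct proof by a Hecke modification. For flat
$\mr{SU}(2)$-connections, the corresponding $3$-sphere bundle appears in Thaddeus' Morse theory
\cite{tha2}, and in the fibered Dehn twists of Callahan, Seidel and Wehrheim-Woodward (see \cite{WW}).
What we add is the module argument. As in \cite{DK}, the theorems for smooth curves are taken as known.

\smallskip
{\bf Outline:} Section \ref{sec:pre} collects the facts on smooth curves and vanishing cycles.
Section \ref{sec:rel} describes the family of moduli spaces. Theorems \ref{th:main} and \ref{th:hp}
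are proved in \S\ref{sec:mum} and \S\ref{sec:hp}.

\smallskip
{\bf Notation:} The coordinate on $\Delta$ is $t$, and a subscript $t$ means restriction to the fiber
over $t$. We use the analytic topology. We shrink $\Delta$ freely, moving $s$ along by parallel transport.

\section{Preliminaries: Newstead's classes and vanishing cycles}\label{sec:pre}

In this section we state the classical results that we use and compute the monodromy invariants.

\subsection{The smooth case}\label{sub:smooth}
Let $C$, $L$ and $e_1,\dots,e_{2g}$ be as in the introduction, with $e_i$ paired with $e_{i+g}$.
Let $c=c_2(\mc{E}nd\,\mc{E})$, where $\mc{E}$ is a universal bundle on $C\times M_C(2,L)$.
Newstead's classes are the slant products
\[\alpha=\tfrac12\,c/[C],\qquad \beta=-c/[\mr{pt}],\qquad \gamma_i=\tfrac14\,c/\mr{PD}(e_i),\]
where $\mr{PD}$ is Poincar\'e duality. Set $\gamma=2\sum_{i=1}^g\gamma_i\gamma_{i+g}$; the factor $2$ is
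the normalization of \cite{KN} and plays no role below. In the exterior algebra on $H^3(M_C(2,L))$,
let $P_k$ be the kernel of multiplication by $\gamma^{g-k+1}$ on $\wedge^kH^3$. Let
$I_k=(\zeta_k,\zeta_{k+1},\zeta_{k+2})$, where
\[\zeta_0=1,\qquad \zeta_{k+1}=\alpha\zeta_k+k^2\beta\zeta_{k-1}+2k(k-1)\gamma\zeta_{k-2}.\]

\begin{thm}\label{th:smooth}
The connected smooth projective variety $M_C(2,L)$ has the following properties.
\begin{enumerate}
\item (\cite{MN}, \cite[Theorem 1]{new}.) The $\gamma_i$ form a basis of $H^3$. Together with $\alpha$
and $\beta$ they generate the cohomology ring.
\item (\cite[Proposition 2.5, Theorem 3.1]{KN}.) Cup-product induces the isomorphism \eqref{eq:mum}.
\item (\cite{ban,EK}.) Its Hodge-Poincar\'e polynomial is
\[R_g:=\frac{(1+xy^2)^g(1+x^2y)^g-x^gy^g(1+x)^g(1+y)^g}{(1-xy)(1-x^2y^2)}.\]
\end{enumerate}
In genus $1$ the moduli space is a point \cite{ati}, in agreement with $R_1=1$.
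\end{thm}

\subsection{Monodromy invariants}

\begin{note}\label{note}
Let $\nu:\widetilde X_0\to X_0$ be the normalization, $x_1,x_2$ the points over $x_0$, and $\mf{m}$ the
ideal of $x_0$ in $X_0$. Abbreviate
\[U=U_{X_0}(2,\mc{L}_0),\qquad M=M_{\mc{X}_s}(2,\mc{L}_s),\qquad
N=M_{\widetilde X_0}\big(2,\nu^*\mc{L}_0(-x_1-x_2)\big).\]
Near $x_0$, fix a trivialization of $\mc{L}$ and coordinates $u,v$ on $\mc{X}$ with $\pi=uv$.
For a fixed small $\varepsilon>0$ and $|t|<\varepsilon^2$, let $\ell_t\subset\mc{X}_t$ be the loop
$|u|=\varepsilon$. Then $\ell_s$ is the vanishing cycle. It is non-separating since $X_0$ is
irreducible, so we may choose the symplectic basis with $\mr{PD}(e_g)=[\ell_s]$.
\end{note}

The class $c$ exists on the whole family over $\Delta\setminus\{0\}$, so slant product with it commutes
with monodromy. By the Picard-Lefschetz formula for $\pi$, the monodromy $T$ of $H^*(M)$ is the ring
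automorphism with
\begin{equation}\label{eq:PL}
T\alpha=\alpha,\quad T\beta=\beta,\quad T\gamma_i=\gamma_i\ \ (i<2g),\quad
T\gamma_{2g}=\gamma_{2g}\pm\gamma_g.
\end{equation}

\begin{lem}\label{lem:inv}
Items (1)--(3) of Theorem \ref{th:main} hold with the invariant ring $H^*(M)^T$ in place of $H^*(U)$.
\end{lem}

\begin{proof}
The isomorphism \eqref{eq:mum} is $T$-equivariant, and $T$ fixes $\alpha,\beta,\gamma$. Taking
invariants gives (1). Write an element of $\wedge^*H^3(M)$ as $a+b\gamma_{2g}$, where $a$ and $b$ do not
involve $\gamma_{2g}$. It is invariant exactly when $b\gamma_g=0$, that is, when $\gamma_g$ divides $b$.
So $P_k^{\mr{mon}}$ is the intersection of $P_k$ with the subalgebra generated by
$\gamma_1,\dots,\gamma_{2g-1},\gamma_g\gamma_{2g}$. This description depends only on $g$ and $k$, which
gives (2). Together with (1), it gives (3).
\end{proof}

\subsection{The vanishing cycle sequence}
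Let $f:\mc{Y}\to\Delta$ be a proper holomorphic map from a complex manifold, with critical locus
$K\subset\mc{Y}_0$. For $\Delta$ small, the specialization morphism is the ring homomorphism
$\mr{sp}:H^*(\mc{Y}_0)\cong H^*(\mc{Y})\to H^*(\mc{Y}_s)$. Monodromy fixes its image pointwise.

\begin{prop}\label{prop:van}
Suppose that every point of $K$ has local coordinates $z_1,\dots,z_n$ in which $f=z_1z_4-z_2z_3$.
Then there are a rank one local system $\Lambda$ on $K$ and an exact sequence
\[\cdots\to H^i(\mc{Y}_0)\xrightarrow{\mr{sp}}H^i(\mc{Y}_s)\xrightarrow{\delta}H^{i-3}(K,\Lambda)
\to H^{i+1}(\mc{Y}_0)\to\cdots\]
such that $\delta(m\cup\mr{sp}(a))=\delta(m)\cup a|_K$ for $m\in H^*(\mc{Y}_s)$ and $a\in H^*(\mc{Y}_0)$.
\end{prop}

\begin{proof}
Take hypercohomology of the triangle $\mb{Q}_{\mc{Y}_0}\to\psi_f\mb{Q}\to\varphi_f\mb{Q}\xrightarrow{+1}$
of nearby and vanishing cycles \cite[\S4.2]{dim}. As $f$ is proper, the first arrow induces $\mr{sp}$.
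The stalks of $\varphi_f\mb{Q}$ compute the reduced cohomology of the Milnor fibers. These are
contractible off $K$. Along $K$ they form a locally trivial family with the homotopy type of
$\mr{SL}_2(\mb{C})\simeq S^3$. Hence $\varphi_f\mb{Q}$ is a rank one local system on $K$, placed in
degree $3$. Finally, any morphism of complexes of sheaves on $\mc{Y}_0$ induces an
$H^*(\mc{Y}_0)$-linear map on hypercohomology, and this is the stated formula.
\end{proof}

\section{Relative Simpson moduli space and its local equation}\label{sec:rel}

We keep Notation \ref{note}. The aim of this section is to check that Proposition \ref{prop:van}
applies to the degeneration of $M$ to $U$, with $K=N$.

\subsection{The family}
For odd $e$, let $\mc{M}_e\to\Delta$ be the relative moduli space of stable torsion-free sheaves of
rank $2$ and degree $e$ on the fibers of $\pi$. It is projective over $\Delta$, and it carries a universal
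sheaf because $e$ is odd and $\pi$ has a section near $0$ (see \cite[Theorem 1.21]{sim} and
\cite[\S\S4.3, 4.6]{HL}). On the open set $\mc{M}_e^\circ$ of locally free sheaves, the morphism
\begin{equation}\label{eq:det}
\det:\mc{M}_e^\circ\to\mr{Pic}^e(\mc{X}/\Delta)
\end{equation}
is smooth, since the obstructions lie in $H^2$ of a coherent sheaf on a curve.

Let $\mc{E}$ be the universal sheaf for $\mc{M}_d$. Let $\mc{U}\subset\mc{M}_d$ be the set of sheaves $E$
admitting a non-zero form $\omega:\wedge^2E\to\mc{L}_t$, and let $f:\mc{U}\to\Delta$ be the projection.

\begin{lem}\label{lem:fam}
\begin{enumerate}
\item The fibers of $f$ over $0$ and $s$ are $U$ and $M$.
\item The set $\mc{U}$ is closed analytic, so $f$ is proper. With the reduced structure on $\mc{U}$,
the forms $\omega$ can locally be chosen in a holomorphic family.
\item The rule $F\mapsto\nu_*F$ defines an injective morphism $\iota:N\to U$. Away from $\iota(N)$,
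the morphism $f$ is smooth.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A non-zero alternating form in rank $2$ is generically non-degenerate. So $\omega$ embeds $E$ in
$\mc{H}om(E,\mc{L}_t)$, which also has degree $d$ by Serre duality. Therefore
\begin{equation}\label{eq:perf}
\omega:E\xrightarrow{\ \sim\ }\mc{H}om(E,\mc{L}_t).
\end{equation}
In particular $\wedge^2E\to\mc{L}_t$ is bijective wherever $E$ is locally free. This gives (1).

(2) Present $\wedge^2\mc{E}$ by sums of sufficiently negative line bundles. This exhibits
$\Hom(\wedge^2E,\mc{L}_t)$ as the pointwise kernel of a map of vector bundles on $\mc{M}_d$, so $\mc{U}$
is closed analytic. Stable sheaves are simple, so by \eqref{eq:perf} the kernel has dimension one at
every point of $\mc{U}$. The kernels thus form a line bundle on $\mc{U}$, and we take a local generator.

(3) The stalk $E_{x_0}$ is isomorphic to $\mo^{\oplus2}$, $\mo\oplus\mf{m}$ or $\mf{m}^{\oplus2}$
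\cite[Part 8]{ses}. Every homomorphism $\mf{m}\to\mo$ has values in $\mf{m}$. In the second case $\omega$
would therefore have values in $\mf{m}$, and the projection to $\mo$ would contradict \eqref{eq:perf}.
In the third case $E=\nu_*F$ for a unique bundle $F$ of degree $d-2$. The saturated subsheaves of
$\nu_*F$ are the direct images of the subbundles of $F$, so $\nu_*F$ is stable if and only if $F$ is.
Since $\mf{m}=\nu_*\mo(-x_1-x_2)$, forms on $\nu_*F$ are the same as maps
$\det F\to\nu^*\mc{L}_0(-x_1-x_2)$. Both line bundles have degree $d-2$, so a non-zero form exists if
and only if they are isomorphic. Hence $\mc{U}\setminus\iota(N)=\mc{U}\cap\mc{M}_d^\circ$. This is the
preimage of the section $[\mc{L}]$ under \eqref{eq:det}, so it is smooth over $\Delta$.
\end{proof}

\subsection{The local equation}
The idea is to write each sheaf near $\iota(N)$ as the kernel of a map from a vector bundle onto a sheaf
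of length $2$. The coordinate $u$ acts on the latter by a matrix $A$, and $f$ turns out to be $\det A$
up to a unit.

\begin{prop}\label{prop:loc}
At every point $o=[\nu_*F]$ of $\iota(N)$, the space $\mc{U}$ is smooth and has local coordinates in
which $f=z_1z_4-z_2z_3$.
\end{prop}

\begin{proof}
Put $E=\nu_*F$. Let $S$ be the germ of $\mc{U}$ at $o$, with the family $(\mc{E},\omega)$ on
$\mc{X}\times_\Delta S$.

\emph{Step 1: a Hecke modification.}
The function $u+v$ vanishes simply at $x_1$ and $x_2$. So $F$ has a frame $\sigma_1,\sigma_2$ near these
points with $\omega(\sigma_1,\sigma_2)=u+v$. Lift $\sigma_1,\sigma_2$ to sections of $\mc{E}$ near
$(x_0,o)$, and set
\[h=\omega(\sigma_1,\sigma_2),\qquad Z=\{h=0\},\qquad
j=\big(\omega(-,\sigma_2),\,\omega(\sigma_1,-)\big):\mc{E}\to\mo^{\oplus2}.\]
Over $o$, the function $h$ is not a zero divisor and $j$ is an isomorphism onto $\mf{m}^{\oplus 2}$.
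By the local criterion for flatness, $j$ is injective, and both $\mo_Z$ and $\mc{Q}=\mr{coker}(j)$ are
free of rank $2$ over $\mo_S$. We have $j(\sigma_1)=(h,0)$ and $j(\sigma_2)=(0,h)$, so $\mc{Q}$ is an
$\mo_Z$-module. Its support is all of $Z$. Indeed, where $j$ is bijective, \eqref{eq:perf} shows that
$\sigma_1,\sigma_2$ is a frame and that $h\neq0$.

Gluing $\mo^{\oplus2}$ near $Z$ to $\mc{E}$ away from $Z$ by means of $j$, we get a vector bundle
$\mc{V}$ on $\mc{X}\times_\Delta S$ with
\[0\to\mc{E}\to\mc{V}\to\mc{Q}\to0,\qquad \det\mc{V}\cong\mc{L}(Z).\]
The last isomorphism holds because $\wedge^2j=h\omega$ off $Z$. The bundle $V=\mc{V}_o$ satisfies
$E=\mf{m}V$, and it is stable. To see this, let $I\subset V$ have rank one. Its image in $V/\mf{m}V$ lies
in the fiber at $x_1$ of a line subbundle of $\nu^*V$, so
$\deg I\le\deg(I\cap E)+1<\frac d2+1=\frac12\deg V$.

\emph{Step 2: the matrix.}
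Fix a frame near $(x_0,[V])$ of the universal bundle for $\mc{M}^\circ_{d+2}$. It pulls back to a frame
of $\mc{V}$, whose image is an $\mo_S$-basis of $\mc{Q}$. Let $A$ be the matrix of multiplication by $u$
in this basis, so that $A(o)=0$. Since $1,u$ is an $\mo_S$-basis of $\mo_Z$, we have $v=\mu-\lambda u$
on $Z$, where $\lambda,\mu\in\mo_S$ and $\lambda(o)=1$, $\mu(o)=0$. As $uv=f$, this gives
\[\mo_Z=\mo_S[u]/(\lambda u^2-\mu u+f).\]
Because $\mc{Q}$ has support $Z$, at each point of $S$ the set of roots of this quadratic is the set of
eigenvalues of $A$. A monic quadratic is determined by its set of roots, and $S$ is reduced. Hence
\begin{equation}\label{eq:A}
\mu=\lambda\tr A,\qquad f=\lambda\det A.
\end{equation}

\emph{Step 3: reversing the construction.}
For any $2\times2$ matrix $A'$ near $0$ and any scalar $\lambda'$ near $1$, put $t=\lambda'\det A'$.
Let $Z'\subset\mc{X}_t$ be the degree $2$ Cartier divisor $\lambda'u+v=\lambda'\tr A'$ near $x_0$.
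Let $\mc{H}$ be the germ at $(0,1,V)$ of the space of triples $(A',\lambda',V')$, where $V'$ is a stable
rank $2$ bundle on $\mc{X}_t$ with determinant $\mc{L}_t(Z')$. The projection of $\mc{H}$ to the space
of pairs $(A',\lambda')$ is a base change of \eqref{eq:det}. So $\mc{H}$ is smooth and the entries of
$A'$ are part of a coordinate system on it. Steps 1 and 2 define a morphism
$\tau=(A,\lambda,\mc{V}):S\to\mc{H}$.

Let $u$ and $v$ act on $Q'=\mb{C}^2$ by $A'$ and $\lambda'(\tr A'-A')$. By the Cayley-Hamilton theorem,
$Q'$ is an $\mo_{Z'}$-module with support $Z'$. Sending the fixed frame to the standard basis gives a
surjection $V'\to Q'$. The kernels form a flat family over $\mc{H}$ with central member $E$. As
stability is open, they define a morphism $\rho:\mc{H}\to\mc{M}_d$ over $\Delta$. For $t\neq0$, the cycle
of $Q'$ equals $Z'$, since both have degree $2$ and the same support. The kernel then has determinant
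$\mc{L}_t$. Such points are dense in $\mc{H}$ and $\mc{U}$ is closed, so $\rho$ maps $\mc{H}$ to $S$.
By construction, $\rho\circ\tau=\mr{id}_S$.

\emph{Step 4: conclusion.}
A retract of a smooth germ inherits the infinitesimal lifting property, so $S$ is smooth. By
\eqref{eq:A}, the Taylor expansion of $f$ at $o$ has no linear term, and its quadratic term is
$\det(d_oA)$. This quadratic form pulls back under $d\rho$ to the quadratic term of
$f\circ\rho=\lambda'\det A'$, which has rank $4$. Hence $d_oA$ has rank $4$. Writing $A=(a_{kl})$, we may
take $(z_1,z_2,z_3,z_4)=(\lambda a_{11},\lambda a_{12},a_{21},a_{22})$ as part of a coordinate system.
\end{proof}

\section{Proof of the generalized Mumford conjecture}\label{sec:mum}

By \S\ref{sec:rel}, the morphism $f:\mc{U}\to\Delta$ satisfies the hypothesis of Proposition
\ref{prop:van}, and $\iota$ is a homeomorphism from $N$ onto its critical locus. We first show that
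Newstead's classes on $N$ come from $U$, and then deduce the theorem.

\subsection{Restriction to the critical locus}

\begin{lem}\label{lem:res}
The homomorphism $\iota^*:H^*(U)\to H^*(N)$ is surjective. Moreover, there is a class $\eta\in H^3(U)$
with $\mr{sp}(\eta)=\gamma_g$ and $\iota^*\eta=0$.
\end{lem}

\begin{proof}
The sheaf $\mc{E}$ is locally free on $(\mc{X}\setminus\{x_0\})\times_\Delta\mc{U}$, so the class
$c=c_2(\mc{E}nd\,\mc{E})$ is defined there. Let $\tilde c$ be the corresponding class on
$\widetilde X_0\times N$. Since $\nu_*F$ agrees with $F$ away from the node,
\begin{equation}\label{eq:slant}
\iota^*(c/z)=\tilde c/z\qquad\text{for every cycle $z$ in }
X_0\setminus\{x_0\}=\widetilde X_0\setminus\{x_1,x_2\}.
\end{equation}
Every class in $H_0(\widetilde X_0)$ or $H_1(\widetilde X_0)$ is represented by such a cycle. So the image
of $\iota^*$ contains Newstead's generators of degrees $4$ and $3$. It also contains $H^2(N)$, since this
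space has dimension at most one and an ample class on $U$ pulls back to an ample class on $N$. By Theorem
\ref{th:smooth}(1), $\iota^*$ is surjective. (If $g=2$, then $N$ is a point and surjectivity is trivial.)

The slant product of $\frac14c$ with the family of loops $\ell_t$ is a class in $H^3(\mc{U})$ which
restricts to $\gamma_g$ on $M$. Let $\eta$ be its restriction to $U$. The loop $\ell_0$ bounds a disc in
$\widetilde X_0$, so $\iota^*\eta=0$ by \eqref{eq:slant}.
\end{proof}

\subsection{The specialization morphism}

\begin{proof}[Proof of Theorem \ref{th:main}]
Consider the exact sequence of Proposition \ref{prop:van}:
\[\cdots\to H^i(U)\xrightarrow{\mr{sp}}H^i(M)\xrightarrow{\delta}H^{i-3}(N,\Lambda)\to H^{i+1}(U)\to\cdots.\]
By \eqref{eq:PL}, the class $\gamma_{2g}$ is not invariant, so it is not in the image of $\mr{sp}$.
Thus $\delta(\gamma_{2g})$ is a non-zero section of $\Lambda$. As $N$ is connected, this section
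trivializes $\Lambda$, and then
\begin{equation}\label{eq:key}
\delta\big(\gamma_{2g}\cup\mr{sp}(a)\big)=\iota^*a\qquad\text{for all }a\in H^*(U).
\end{equation}
By Lemma \ref{lem:res}, $\delta$ is surjective in every degree. We obtain short exact sequences
\begin{equation}\label{eq:ses}
0\to H^i(U)\xrightarrow{\mr{sp}}H^i(M)\xrightarrow{\delta}H^{i-3}(N)\to0.
\end{equation}

So $\mr{sp}$ identifies $H^*(U)$ with the subring $\ker\delta$ of $H^*(M)^T$. We check that this subring
contains the generators of $H^*(M)^T$ found in Lemma \ref{lem:inv}. It contains $\alpha$ and $\beta$,
because $H^{-1}(N)=H^1(N)=0$. In degree $3$ it is a hyperplane consisting of invariant classes, so it is
the span of $\gamma_1,\dots,\gamma_{2g-1}$. Finally, $\delta(\gamma_{2g}\gamma_g)=\iota^*\eta=0$ by
\eqref{eq:key} and Lemma \ref{lem:res}. Hence $H^*(U)\cong H^*(M)^T$, and items (1)--(3) follow from
Lemma \ref{lem:inv}.
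\end{proof}

\section{The Hodge-Poincar\'e polynomial}\label{sec:hp}

Hodge theory enters only in this section. We identify $H^*(U)$ with $H^*(M)^T$. By \eqref{eq:key},
\eqref{eq:ses} and Lemma \ref{lem:res}, every class on $M$ has the form $a+\gamma_{2g}b$ with
$a,b\in H^*(U)$, and
\begin{equation}\label{eq:T}
(T-1)(a+\gamma_{2g}b)=\pm\gamma_gb.
\end{equation}
In particular $(T-1)^2=0$ and $\log T=T-1$. In this situation the limit mixed Hodge structure on $H^i(M)$
has the following standard properties (\cite{sch,ste}; see \cite[Chapter 11]{PS}).
\begin{enumerate}
\item[(a)] Its weights lie in $\{i-1,i,i+1\}$, with $W_{i-1}=\mr{Im}(T-1)$ and $W_i=\ker(T-1)$.
The map $T-1$ induces an isomorphism of Hodge structures $\mr{Gr}^W_{i+1}\cong W_{i-1}(-1)$.
\item[(b)] Its Hodge filtration satisfies $\dim\mr{Gr}_F^p=h^{p,i-p}(M)$.
\item[(c)] The map $\mr{sp}$ is a morphism of mixed Hodge structures.
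\end{enumerate}
Property (c) needs no assumption on the singularities of $U$, since $\mr{sp}$ factors through pull-back
to the central fiber of any semi-stable reduction.

\begin{proof}[Proof of Theorem \ref{th:hp}]
By (a), (c) and Theorem \ref{th:main}, we have $H^i(U)=W_i$ as mixed Hodge structures. The class
$\gamma_g$ spans $W_2H^3(U)$, so it has type $(1,1)$. By \eqref{eq:T}, multiplication by $\gamma_g$ is a
surjective morphism of mixed Hodge structures $H^{i-3}(U)(-1)\to W_{i-1}$. Its kernel is $\ker\iota^*$,
because
\[\gamma_gb=0\iff\gamma_{2g}b\in H^*(M)^T=\ker\delta\iff\iota^*b=0.\]
Using Lemma \ref{lem:res} and (a), we get
\[W_{i-1}\cong H^{i-3}(N)(-1),\qquad \mr{Gr}^W_{i+1}\cong H^{i-3}(N)(-2).\]
For $p+q=i$, property (b) now gives
\[h^{p,q}(\mr{Gr}^W_i)=h^{p,q}(M)-h^{p-1,q-2}(N)-h^{p-2,q-1}(N).\]
Add the contributions of $\mr{Gr}^W_i$ and $W_{i-1}$ over all $i$. Since $\widetilde X_0$ has genus $g-1$,
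Theorem \ref{th:smooth}(3) yields
\[\HP(U)=R_g+(xy-xy^2-x^2y)\,R_{g-1}.\]
This is the stated formula, by the identities
\begin{align*}
(1+xy^2)(1+x^2y)+xy-xy^2-x^2y&=1+xy+x^3y^3,\\
xy(1+x)(1+y)+xy-xy^2-x^2y&=xy(2+xy).\qedhere
\end{align*}
\end{proof}

\end{document}
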